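\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\rmJ}{\mathrm J}
\newcommand{\rmM}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Jac}{\mathrm{Jac}}
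\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title[Jacobi forms of affine weight in arbitrary genus]{Jacobi forms of affine weight\\ in arbitrary genus and\\ their exceptional weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the Jacobi forms attached to vector-valued Siegel modular forms decompose into classical ones at all levels, for every genus, cogenus, and highest weight. This extends a theorem of Feldmann and Raum on symmetric powers in genus one. In genus one we remove their assumptions on the weight and the index. In higher genus the decomposition fails for an explicit set of weights, and it is given by a covariant differential operator for all others.
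\end{abstract}

\maketitle

\section{Introduction}

The Fourier--Jacobi coefficients of a scalar-valued Siegel modular form of genus~$g+h$ are Jacobi forms of genus~$g$ and cogenus~$h$. Their theory was developed by Eichler and Zagier~\cite{EZ} for $g=h=1$ and by Ziegler~\cite{Zie} in general. It covers weights that are representations of~$\GL_g(\CC)$, and we call such Jacobi forms classical. The coefficients of vector-valued Siegel modular forms are in general not classical. Their weight is a representation of the non-reductive group
\begin{gather*}
\Aff_{g,h}(\CC)=\bigl\{\begin{psmatrix}a&v\\0&1\end{psmatrix}\mid a\in\GL_g(\CC),\ v\in\CC^{g\times h}\bigr\}\subset\GL_{g+h}(\CC).
\end{gather*}

We refer to a finite-dimensional rational representation~$V$ of this group as an \emph{affine weight}. Given a half-integral index $m\in\Sym_h(\QQ)$ and a subgroup~$\Gamma$ of finite index in the integral Jacobi group, let $\rmJ_{V,m}(\Gamma)$ be the associated space of Jacobi forms (see Definition~\ref{def:jacobi}). Keeping the action of~$\GL_g(\CC)$ and letting~$\CC^{g\times h}$ act trivially yields a classical weight~$\gr V$. The decomposition problem asks whether
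\begin{gather}\label{eq:decomposition}
\rmJ_{V,m}(\Gamma)\cong\rmJ_{\gr V,m}(\Gamma)=\bigoplus_\alpha\rmJ_{\alpha,m}(\Gamma)^{\oplus n(\alpha)},
\end{gather}
where $n(\alpha)$ is the multiplicity in~$V$ of the representation of~$\GL_g(\CC)$ of highest weight~$\alpha$. One further asks whether an isomorphism is given by a differential operator that is covariant for the real Jacobi group.

The known results concern $g=1$ and $V=\det^k\otimes\mathrm{sym}^s$. For this weight the left hand side is denoted $\rmJ_{(k,s),m}(\Gamma)$. Ibukiyama and Kyomura~\cite{IK} found a covariant isomorphism for $h=1$. Feldmann and Raum~\cite{FR} obtained one for all~$h$, provided that $k>h/2$ and $m$ is invertible. Our first theorem shows that in genus one the decomposition requires no hypothesis on the weight. To include singular indices, let $V^m\subseteq V$ be the subspace fixed by all $v\in\CC^{g\times h}$ with $vm=0$.

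\begin{theorem}\label{thm:genus_one}
Let $g=1$, and let $m$ be positive semi-definite of rank~$h_0$. For every affine weight~$V$ and every~$\Gamma$, we have $\rmJ_{V,m}(\Gamma)\cong\rmJ_{\gr(V^m),m}(\Gamma)$. In particular, for all $k\in\ZZ$ and $s\in\NN_0$,
\begin{gather*}
\rmJ_{(k,s),m}(\Gamma)\cong\bigoplus_{\ell=0}^s\rmJ_{k+\ell,m}(\Gamma)^{\oplus\binom{s-\ell+h_0-1}{s-\ell}}.
\end{gather*}
If $m$ is invertible and $N_1,\dots,N_h$ are the infinitesimal generators of the action of\/~$\CC^{1\times h}$ on~$V$, then the isomorphism is
\begin{gather}\label{eq:explicit}
\exp\Bigl(\sum_{a,b=1}^h(m^{-1})_{ab}\,N_a\Bigl(\frac{E_2(\tau)}{48}N_b-\frac1{4\pi i}\frac{\partial}{\partial z_b}\Bigr)\Bigr),
\end{gather}
where $E_2$ is the Eisenstein series of weight~$2$ with constant term~$1$.
\end{theorem}

The operator~\eqref{eq:explicit} is in general covariant only for the integral Jacobi group. We settle the question of real covariance in every genus, and for every irreducible representation~$V_\lambda$ of~$\GL_{g+h}(\CC)$. The answer is expressed in terms of the highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_{g+h})\in\ZZ^{g+h}$ through the skew diagram
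\begin{gather*}
\cD(\lambda)=\bigl\{(i,a)\in\ZZ^2\mid 1\le i\le g,\ \lambda_{i+h}<a\le\lambda_i\bigr\}.
\end{gather*}

\begin{definition}\label{def:resonance}
A \emph{resonance} of~$\lambda$ is a pair of boxes $(i,a),(j,b)\in\cD(\lambda)$ with
\begin{gather*}
i\le j,\qquad a>b,\qquad a+b=i+j+h+1,
\end{gather*}
and with $a=b+1$ if $i=j$. A resonance is \emph{critical} if $a=b+1$ and $b\le\lambda_g+1$.
\end{definition}

Resonances govern the decomposition of holomorphic functions, and critical resonances govern that of Jacobi forms. Write $\cH_{V,m}$ for the space of $V$-valued holomorphic functions on the Jacobi upper half space, with the slash action of weight~$V$ and index~$m$.

\begin{theorem}\label{thm:functions}
Let $g,h\in\NN$, let $V=V_\lambda$, and let $m$ be invertible. There is a bijective covariant differential operator between $\cH_{V,m}$ and $\cH_{\gr V,m}$ if and only if $\lambda$ has no resonance. In this case there is one whose inverse is also a covariant differential operator.
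\end{theorem}

\begin{theorem}\label{thm:forms}
Let $g,h\in\NN$, let $V=V_\lambda$, and let $m$ be positive definite.
\begin{enumerate}
\item[(i)] If $\lambda$ has no critical resonance, then there is a covariant differential operator $\cH_{\gr V,m}\to\cH_{V,m}$ that induces an isomorphism~\eqref{eq:decomposition} for every~$\Gamma$.
\item[(ii)] If $\lambda$ has a critical resonance and $\Gamma$ is sufficiently small, then no covariant differential operator, in either direction, induces an isomorphism~\eqref{eq:decomposition}. If moreover $g\ge2$, then
\begin{gather*}
\dim\rmJ_{V,m}(\Gamma)<\dim\rmJ_{\gr V,m}(\Gamma).
\end{gather*}
\end{enumerate}
\end{theorem}

Here ``sufficiently small'' means contained in a suitable subgroup of finite index. Remark~\ref{rm:singular} extends Theorem~\ref{thm:forms} to singular indices.

\begin{remark}
A resonance satisfies $\lambda_{g+h}<b\le g+h/2$. Hence there is none if
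\begin{gather*}
\lambda_{g+h}>g-1+h/2,
\end{gather*}
which for $g=1$ is the bound in~\cite{FR}. If $g=1$ and $h$ is odd, there are no resonances at all. In all other cases the bound is optimal. Indeed, set $k=g-1+\lfloor h/2\rfloor$, and let $\lambda$ consist of $g-1$ entries~$k+2$, then one entry $k+2$ if $h$ is even or $k+1$ if $h$ is odd, and then $h$ entries~$k$. This weight has a critical resonance.
\end{remark}

For symmetric powers we also determine the space of Jacobi forms when the decomposition fails. For general~$\lambda$ we do not compute the defect in Theorem~\ref{thm:forms}(ii).

\begin{corollary}\label{cor:symmetric}
Let $V=\det^k\otimes\mathrm{sym}^s$, and let $m$ be positive definite.
\begin{enumerate}
\item[(i)] If $g=1$, then \eqref{eq:decomposition} is induced by a covariant differential operator for all\/~$\Gamma$, except precisely when $h$ is even and $h/2+2-s\le k\le h/2$.
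\item[(ii)] If $g\ge2$, the same holds except precisely when $k=h/2$ and $s\ge2$. In that case, for all\/~$\Gamma$,
\begin{gather*}
\rmJ_{(k,s),m}(\Gamma)\cong\rmJ_{k,m}(\Gamma)^{\oplus\left(\binom{s+h-1}{h-1}-\binom{s+h-3}{h-1}\right)}.
\end{gather*}
\end{enumerate}
\end{corollary}

Feldmann--Raum first split a sequence of nearly holomorphic functions and then apply a holomorphic projection, which is the source of their condition on~$k$. We instead remove the contribution of the Heisenberg group by one explicit operator, which exists in all weights (Lemma~\ref{la:untwist}). This step parallels the factorization of the enveloping algebra of the Jacobi group in~\cite{CR}. It leaves a transformation law of quasimodular type on the Siegel upper half space. In genus one, that law is corrected by~$E_2$, as is familiar from quasimodular and quasi-Jacobi forms~\cite{KZ,OP}.

In general, we construct splittings from the center of the enveloping algebra of the symplectic group. The use of a Casimir operator for such a purpose was suggested by Beilinson, see~\cite{CMZ}, and Raum and Shepler~\cite{RS} applied it to pseudodifferential Jacobi forms. The reason for our exact criteria is combinatorial: whenever a coincidence of infinitesimal characters in~$V_\lambda$ could obstruct a splitting, there is already an obstruction of order one, and that obstruction never vanishes (Section~\ref{ssec:resonances}).

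The passage from functions to forms relies on Weissauer's method~\cite{Wei} for Siegel modular forms of small weight. Its main step, Theorem~\ref{thm:no_E2}, excludes certain analogues of~$E_2$ in higher genus. In integral weight this is closely related to the structure theorems of Pitale--Saha--Schmidt~\cite{PSS} and Horinaga~\cite{Hor}. We give a direct proof that includes half-integral weights.

\section{Preliminaries}

Throughout, $g,h\in\NN$ and $m\in\Sym_h(\QQ)$ is half-integral. A prime denotes transposition, $e_l$ is the $l$-th unit vector, and $e(x)=\exp(2\pi i\tr x)$ for square matrices~$x$. The Siegel upper half space is~$\HH_g$, and $y$ is the imaginary part of $\tau\in\HH_g$. We write $\Mp_g(\RR)$ for the double cover of $\Sp_g(\RR)\subset\GL_{2g}(\RR)$, and $\Mp_g(\ZZ)$ for the preimage of~$\Sp_g(\ZZ)$.

\subsection{The affine group}

An affine weight $(V,\sigma)$ is determined by a representation~$\rho$ of~$\GL_g(\CC)$ and by commuting endomorphisms $N(v)=\sum v_{ia}N_{ia}$, where
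\begin{gather*}
\sigma\begin{psmatrix}a&0\\0&1\end{psmatrix}=\rho(a),\qquad
\sigma\begin{psmatrix}1&v\\0&1\end{psmatrix}=\exp N(v),\qquad
\rho(a)N(v)\rho(a)^{-1}=N(av).
\end{gather*}
The component $V^{(n)}$ of \emph{degree}~$n$ is the subspace on which scalars $t\in\GL_g(\CC)$ act by~$t^n$. Each $N(v)$ raises the degree by one. All operators that we exponentiate raise the degree, so their exponentials are finite sums.

Let $U_\alpha$ be the irreducible representation of~$\GL_g(\CC)$ of highest weight~$\alpha$. It has degree $|\alpha|=\sum\alpha_l$. We call $\alpha$ a \emph{type} of~$V$ if $U_\alpha$ occurs in~$\rho$, and we write $\pr_\alpha$ for the isotypic projection. By the branching rule, a dominant $\alpha\in\ZZ^g$ is a type of~$V_\lambda$ if and only if
\begin{gather}\label{eq:branching}
\lambda_{l+h}\le\alpha_l\le\lambda_l\qquad\text{for }1\le l\le g.
\end{gather}
The weight $\det^k\otimes\mathrm{sym}^s$ corresponds to $\lambda=(k+s,k,\dots,k)$. We realize it on homogeneous polynomials of degree~$s$ in $X_1,\dots,X_g,Y_1,\dots,Y_h$, with $N_{ia}=X_i\,\partial/\partial Y_a$.

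\subsection{Jacobi forms}

The Jacobi group $\Jac_{g,h}(R)$ consists of the matrices in $\Sp_{g+h}(R)$ whose last $h$ rows agree with those of the identity. Its slash action $|_{V,m}$ on functions $\phi\colon\HH_g\times\CC^{g\times h}\to V$ is defined by applying the usual action $F\mapsto\sigma(CZ+D)^{-1}F(\gamma Z)$ to
\begin{gather*}
F\begin{psmatrix}\tau&z\\z'&\omega\end{psmatrix}=\phi(\tau,z)\,e(m\omega).
\end{gather*}
For $g=1$ this is the action in~\cite{FR}, with $z$ written as a row.

Over $\RR$ and over~$\ZZ$, the Jacobi group is generated by the translations of $z$ and~$\omega$, the elements $\gamma=\begin{psmatrix}a&b\\c&d\end{psmatrix}$ of~$\Sp_g$, and the Heisenberg elements~$[\xi]$ indexed by $g\times h$ matrices~$\xi$. Set
\begin{gather*}
\eta=c\tau+d,\qquad S=\eta^{-1}c,\qquad
\vartheta_w(\tau,z)=e\bigl(m(w'\tau w+2w'z)\bigr)\quad\text{for }w\in\CC^{g\times h}.
\end{gather*}
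The matrix $S$ is symmetric. Translations act in the same way for $V$ and~$\gr V$, and
\begin{gather}\label{eq:slash}
\begin{aligned}
\phi|_{\gr V,m}\gamma&=e(-mz'Sz)\,\rho(\eta)^{-1}\phi(\gamma\tau,\eta'^{-1}z),
&\phi|_{V,m}\gamma&=e^{-N(Sz)}\,\phi|_{\gr V,m}\gamma,\\
\phi|_{\gr V,m}[\xi]&=\vartheta_\xi\,\phi(\tau,z+\tau\xi),
&\phi|_{V,m}[\xi]&=e^{N(\xi)}\,\phi|_{\gr V,m}[\xi].
\end{aligned}
\end{gather}

\begin{definition}\label{def:jacobi}
Let $\Gamma\subseteq\Jac_{g,h}(\ZZ)$ have finite index. The space $\rmJ_{V,m}(\Gamma)$ consists of the $\Gamma$-invariant $\phi\in\cH_{V,m}$ such that, for every $\gamma\in\Jac_{g,h}(\ZZ)$, the Fourier expansion of $\phi|_{V,m}\gamma$ involves only terms $e(n\tau+rz')$ with $\begin{psmatrix}n&r/2\\r'/2&m\end{psmatrix}$ positive semi-definite.
\end{definition}

We write $\rmJ_{\alpha,m}(\Gamma)$ if $V=U_\alpha$ and $\rmJ_{k,m}(\Gamma)$ if $V=\det^k$. All these spaces vanish unless $m$ is positive semi-definite.

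A \emph{covariant differential operator} $\cH_{V_1,m}\to\cH_{V_2,m}$ is a holomorphic differential operator that intertwines the actions of~$\Jac_{g,h}(\RR)$. It commutes with real translations and therefore has constant coefficients. In particular, it maps Jacobi forms to Jacobi forms. Allowing smooth coefficients as in~\cite{FR} gives nothing more: if such an operator preserves holomorphic functions, then testing on polynomials shows that its restriction to them has holomorphic coefficients.

The leading component of a Jacobi form of affine weight is classical; compare~\cite{BD}, and~\cite{Ma} for orthogonal groups. Specifically, the subrepresentations $V^{\ge n}=\bigoplus_{l\ge n}V^{(l)}$ yield exact sequences
\begin{gather}\label{eq:leading}
0\longrightarrow\rmJ_{V^{\ge n+1},m}(\Gamma)\longrightarrow\rmJ_{V^{\ge n},m}(\Gamma)\longrightarrow\rmJ_{V^{(n)},m}(\Gamma).
\end{gather}
Spaces of classical Jacobi forms are finite-dimensional. Hence
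\begin{gather}\label{eq:inequality}
\dim\rmJ_{V,m}(\Gamma)\le\dim\rmJ_{\gr V,m}(\Gamma),
\end{gather}
with equality if and only if the last map in~\eqref{eq:leading} is surjective for all~$n$.

After a change of basis in~$\GL_h(\ZZ)$, every positive semi-definite index has the shape required by the next lemma.

\begin{lemma}\label{la:singular}
Let $m=\diag(m_0,0)$ with $m_0$ positive definite of size~$h_0$, and let $\Gamma_0$ be the image of\/~$\Gamma$ under the projection $\Jac_{g,h}\to\Jac_{g,h_0}$. Then $\rmJ_{V,m}(\Gamma)=\rmJ_{V^m,m_0}(\Gamma_0)$.
\end{lemma}

\begin{proof}
Let $\phi\in\rmJ_{V,m}(\Gamma)$. The last $h-h_0$ columns of each Fourier index~$r$ vanish, so $\phi$ does not depend on the last $h-h_0$ columns of~$z$. If $\xi m=0$ and $[\xi]\in\Gamma$, then \eqref{eq:slash} gives $e^{N(\xi)}\phi=\phi$. These~$\xi$ are Zariski dense among the solutions of $vm=0$, so $\phi$ takes values in~$V^m$. On functions with these two properties, the slash action factors through~$\Jac_{g,h_0}$ by~\eqref{eq:slash}, and the two conditions on Fourier expansions agree.
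\end{proof}

\section{Functions on the Siegel upper half space}

In this section, we assume that $m$ is invertible. We transfer the decomposition problem to~$\HH_g$ and study its local and global obstructions there.

\subsection{Differential operators}

Let $\partial_z$ be the matrix with entries $\frac1{4\pi i}\partial/\partial z_{ia}$. Let $\partial_\tau$ be the symmetric matrix of derivatives normalized by $\partial_\tau e(T\tau)=T\,e(T\tau)$ for $T\in\Sym_g(\CC)$. Given an affine weight~$V$, put
\begin{gather*}
A=N(\partial_zm^{-1}),\qquad
Q(T)=\frac1{8\pi i}\sum_{i,j,a,b}T_{ij}\,(m^{-1})_{ab}\,N_{ia}N_{jb}.
\end{gather*}
The endomorphisms $Q(T)$ commute with each other, and
\begin{gather}\label{eq:Q}
\rho(a)Q(T)\rho(a)^{-1}=Q(aTa')\qquad\text{for }a\in\GL_g(\CC).
\end{gather}

\begin{lemma}\label{la:untwist}
For $\phi\in\cH_{V,m}$, $\xi\in\RR^{g\times h}$, and $\gamma\in\Sp_g(\RR)$, we have
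\begin{align*}
e^{-A}\bigl(\phi|_{V,m}[\xi]\bigr)&=(e^{-A}\phi)|_{\gr V,m}[\xi],\\
e^{-A}\bigl(\phi|_{V,m}\gamma\bigr)&=e^{Q(S)}\,\bigl((e^{-A}\phi)|_{\gr V,m}\gamma\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Write $R_\xi$ and $R_\gamma$ for the slash operators of weight~$\gr V$, and set $B=N(Sz)$. We have $\partial_z\vartheta_\xi=\xi m\,\vartheta_\xi$ and $\partial_ze(-mz'Sz)=-Szm\,e(-mz'Sz)$. The chain rule and the identity $N(\eta^{-1}v)\rho(\eta)^{-1}=\rho(\eta)^{-1}N(v)$ therefore give
\begin{gather*}
(A-N(\xi))R_\xi=R_\xi A,\qquad (A+B)R_\gamma=R_\gamma A.
\end{gather*}
Since $A$ commutes with~$N(\xi)$, the first claim follows from~\eqref{eq:slash}. The commutator $[A,B]=2Q(S)$ commutes with both $A$ and~$B$. Thus
\begin{gather*}
e^{-A}e^{-B}R_\gamma=e^{Q(S)}e^{-(A+B)}R_\gamma=e^{Q(S)}R_\gamma e^{-A}.\qedhere
\end{gather*}
\end{proof}

A \emph{Siegel weight} is a rational representation $(W,\rho)$ of~$\GL_g(\CC)$ together with commuting endomorphisms $Q(T)$ that are linear in~$T$ and satisfy~\eqref{eq:Q}. Every affine weight is a Siegel weight, and so is~$U_\alpha$ with $Q=0$. For smooth $f\colon\HH_g\to W$ and $\gamma\in\Mp_g(\RR)$, set
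\begin{gather*}
f|\gamma=\det(\eta)^{h/2}\rho(\eta)^{-1}f(\gamma\tau),\qquad f\|\gamma=e^{Q(S)}(f|\gamma).
\end{gather*}
Note the shift: for $W=U_\alpha$ this is the action of weight $\alpha-h/2$. The identity $\eta^{-1}\operatorname{Im}(\gamma\tau)^{-1}\eta'^{-1}=y^{-1}-2iS$ and~\eqref{eq:Q} show that
\begin{gather}\label{eq:completion}
\bigl(e^{Q(iy^{-1}/2)}f\bigr)|\gamma=e^{Q(iy^{-1}/2)}(f\|\gamma).
\end{gather}
In particular, $\|$ is a right action. Let $\cO(W)$ be the space of holomorphic functions $\HH_g\to W$ with this action.

The heat operator $\LL=\partial_\tau-\partial_zm^{-1}\partial_z'$ annihilates~$\vartheta_w$. It also annihilates
\begin{gather*}
\vartheta_w^\gamma=\det(\eta)^{-h/2}e(-mz'Sz)\,\vartheta_w(\gamma\tau,\eta'^{-1}z).
\end{gather*}
Indeed, both $\partial_\tau$ and $\partial_zm^{-1}\partial_z'$ multiply this function by $umu'-\frac h{4\pi i}S$, where $u=\eta^{-1}w-Sz$.

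\begin{lemma}\label{la:transfer}
Let $V_1,V_2$ be affine weights with associated operators $A_1,A_2$. The covariant differential operators $\cH_{V_1,m}\to\cH_{V_2,m}$ are exactly the operators
\begin{gather*}
e^{A_2}P(\LL)e^{-A_1},
\end{gather*}
where $P\colon\Sym_g(\CC)\to\Hom_\CC(V_1,V_2)$ is a polynomial such that $P(\partial_\tau)\colon\cO(V_1)\to\cO(V_2)$ intertwines the actions of\/~$\Mp_g(\RR)$.
\end{lemma}

\begin{proof}
An operator that commutes with translations can be written as $e^{A_2}P(\LL,\partial_zm^{-1})e^{-A_1}$ with a polynomial~$P$. The middle factor acts on $e(T\tau)\vartheta_wv$, $v\in V_1$, through $P(T,w)$. In weight~$\gr V_1$, the element $[\xi]$ sends this function to $e(T\tau)\vartheta_{w+\xi}v$. By Lemma~\ref{la:untwist}, covariance under all~$[\xi]$ thus means that $P$ does not depend on~$w$.

After conjugation by $e^{-A}$, the element $\gamma$ sends $f(\tau)\vartheta_w$ to $(f\|\gamma)\vartheta_w^\gamma$, again by Lemma~\ref{la:untwist}. Further, $P(\LL)(f\vartheta)=(P(\partial_\tau)f)\vartheta$ whenever $\LL\vartheta=0$. Hence $P(\LL)$ commutes with~$\gamma$ on all functions $f\vartheta_w$ if and only if $P(\partial_\tau)$ commutes with~$\gamma$. These functions include all exponentials of linear forms in~$(\tau,z)$, and a holomorphic differential operator is determined by its values on those. Applying this to $P(\LL)$ and its conjugate by~$\gamma$ finishes the proof.
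\end{proof}

\subsection{A covariant lift}

Let $\cZ$ be the center of the enveloping algebra of~$\mathfrak{sp}_g(\CC)$, and let $\Omega\in\cZ$ be the Casimir element. By differentiating~$\|$, we let $\cZ$ act on~$\cO(W)$. It acts by covariant differential operators, and it commutes with all covariant differential operators between such spaces. For dominant $\alpha\in\ZZ^g$, define the strictly decreasing sequence
\begin{gather*}
x_l(\alpha)=\alpha_l-h/2-l,\qquad 1\le l\le g.
\end{gather*}

\begin{lemma}\label{la:center}
The algebra $\cZ$ acts on $\cO(U_\alpha)$ by a character~$\chi_\alpha$. We have $\chi_\alpha=\chi_\beta$ if and only if the multisets $\{|x_l(\alpha)|\}$ and $\{|x_l(\beta)|\}$ agree. For any Siegel weight~$W$, the element $\Omega$ acts on $\cO(W)$ as
\begin{gather*}
\sum_\alpha\chi_\alpha(\Omega)\,\pr_\alpha+c_1\,Q(\partial_\tau)
\end{gather*}
with a constant $c_1\ne0$.
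\end{lemma}

\begin{proof}
The Lie algebra acts by operators with polynomial coefficients, and $\cZ$ acts with constant coefficients. It thus suffices to apply central elements to polynomials~$f$ and to evaluate at $\tau=0$. At this point, $\begin{psmatrix}-d'&b\\c&d\end{psmatrix}$ yields
\begin{gather*}
2\pi i\,\bigl(\tr(b\,\partial_\tau)f\bigr)(0)+\bigl(\tfrac h2\tr d-\mathrm d\rho(d)+Q(c)\bigr)f(0).
\end{gather*}
By the Poincar\'e--Birkhoff--Witt theorem, a central element acts as a central element for the block diagonal subalgebra~$\mathfrak{gl}_g$, plus compositions in which a lower left block is applied last. If $W=U_\alpha$, the former acts at~$0$ by a scalar and the latter vanish at~$0$. This defines~$\chi_\alpha$. The constant functions generate a module of highest weight $(h/2-\alpha_g,\dots,h/2-\alpha_1)$. Adding the half sum $(g,\dots,1)$ of positive roots and applying Harish-Chandra's theorem gives the second claim.

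For $\Omega$, the additional compositions form a non-zero multiple of a sum over dual bases of the upper right and the lower left blocks. At~$0$ they contribute $c_1(Q(\partial_\tau)f)(0)$.
\end{proof}

We say that $\beta$ is \emph{linked to}~$\alpha$ if $\chi_\alpha=\chi_\beta$ and $U_\beta$ occurs in $U_\alpha\otimes\Sym_g(\CC)^{\otimes n}$ for some $n\ge1$.

\begin{lemma}\label{la:lift}
Let $U\cong U_\alpha$ be a $\GL_g(\CC)$-subrepresentation of an affine weight~$V$. If no type of~$V$ is linked to~$\alpha$, then there is a covariant differential operator $D_U\colon\cH_{U,m}\to\cH_{V,m}$ such that $D_U\phi-\phi$ takes values in $V^{\ge|\alpha|+1}$ for all~$\phi$.
\end{lemma}

\begin{proof}
Let $U^+$ be the span of all $Q(T_1)\cdots Q(T_n)U$ with $n\ge1$. Both $U^+$ and $U\oplus U^+$ are Siegel weights. Refine the degree filtration of~$U^+$ to one with irreducible quotients~$U_\beta$. For each quotient we have $\chi_\beta\ne\chi_\alpha$, so some element of~$\cZ$ has value~$0$ under~$\chi_\beta$ and value~$1$ under~$\chi_\alpha$. The product of these elements annihilates~$\cO(U^+)$ and induces the identity on $\cO(U\oplus U^+)/\cO(U^+)\cong\cO(U_\alpha)$. It therefore defines a covariant differential operator $\cO(U_\alpha)\to\cO(U\oplus U^+)$ that is a section of the projection. Now apply Lemma~\ref{la:transfer}, noting that $e^A-1$ raises the degree.
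\end{proof}

\begin{lemma}\label{la:obstruction}
Let $P$ be as in Lemma~\ref{la:transfer}, and let $P_n$ be its homogeneous part of degree~$n$. Then $P_n(T)$ raises the degree by~$2n$, and $P_0$ is $\GL_g(\CC)$-equivariant. If $\chi_\alpha=\chi_\beta$ and $Q_1,Q_2$ are attached to $V_1,V_2$, then
\begin{gather*}
\pr_\beta\bigl(Q_2(T)P_0-P_0Q_1(T)\bigr)\pr_\alpha=0.
\end{gather*}
\end{lemma}

\begin{proof}
Covariance under block diagonal matrices gives $P(aTa')=\rho_2(a)P(T)\rho_1(a)^{-1}$, which implies the first two claims. For the last one, insert Lemma~\ref{la:center} into $\Omega P(\partial_\tau)=P(\partial_\tau)\Omega$ and compare terms of order one. The two terms that involve~$P_1$ cancel between $\pr_\beta$ and~$\pr_\alpha$.
\end{proof}

\subsection{Modular forms of small weight}

For a Siegel weight~$W$, let $\rmM(W)$ be the space of $f\in\cO(W)$ that are fixed by a subgroup of finite index in~$\Mp_g(\ZZ)$ and whose translates $f\|\gamma$, $\gamma\in\Mp_g(\ZZ)$, have only positive semi-definite Fourier indices. Thus $\rmM(U_\alpha)$ consists of the Siegel modular forms of weight $\alpha-h/2$ and arbitrary level.

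For positive definite~$m$, let $\Theta$ be the span of the series $\sum_{w\in w_0+M\ZZ^{g\times h}}\vartheta_w$ with $w_0\in\QQ^{g\times h}$ and $M\in\NN$. By the theta transformation formula, $\Mp_g(\ZZ)$, acting in weight~$h/2$, and the integral Heisenberg group act on~$\Theta$ with stabilizers of finite index. The next lemma extends the classical theta decomposition~\cite{EZ,Zie}.

\begin{lemma}\label{la:theta}
If $m$ is positive definite, then $f\otimes\theta\mapsto e^A(f\theta)$ is an isomorphism from $\rmM(V)\otimes\Theta$ to $\bigcup_\Gamma\rmJ_{V,m}(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Jacobi form. Fourier expansion in~$z$ gives $e^{-A}\phi=\sum_wf_w(\tau)\vartheta_w$, with $w$ in a lattice in~$\QQ^{g\times h}$. By Lemma~\ref{la:untwist}, $f_w$ is periodic in~$w$. Hence $e^{-A}\phi$ comes from a unique element of $\cO(V)\otimes\Theta$. By the same lemma, $\Mp_g(\ZZ)$ acts on this tensor product diagonally, and the Heisenberg group acts on the second factor. A tensor therefore has a stabilizer of finite index if and only if its coefficients in a basis of~$\Theta$ do. Finally, $e(T\tau)\vartheta_w$ has Fourier index $(T+wmw',2wm)$, which meets the condition in Definition~\ref{def:jacobi} if and only if $T\ge0$.
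\end{proof}

To a dominant weight $\alpha$ we attach
\begin{gather*}
k_\alpha=\alpha_g-h/2,\qquad p_\alpha=\#\{l\mid\alpha_l\ge\alpha_g+1\},\qquad q_\alpha=\#\{l\mid\alpha_l\ge\alpha_g+2\}.
\end{gather*}
We have $0\le q_\alpha\le p_\alpha\le g-1$. Fix a $\mathrm U(g)$-invariant Hermitian norm on~$U_\alpha$. The pointwise Petersson norm of $F\colon\HH_g\to U_\alpha$ is $|F|=\det(y)^{-h/4}\|\rho(y^{1/2})F\|$. The next lemma is a version of Weissauer's square integrability criterion~\cite{Wei}. We include the proof, since we need it for functions that are not modular.

\begin{lemma}\label{la:L2}
Let $F\in\cO(U_\alpha)$ be fixed by a subgroup of finite index in the group of elements of\/~$\Mp_g(\ZZ)$ with $c=0$. Assume that its Fourier indices are positive semi-definite. On a Siegel set, $|F|$ has at most polynomial growth, and it decays exponentially if all Fourier indices are positive definite. If $2k_\alpha\le g+p_\alpha$, it is square integrable there for the invariant measure.
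\end{lemma}

\begin{proof}
On a Siegel set, $y=u'tu$ with $u$ bounded and unipotent upper triangular, and with $t=\diag(t_1,\dots,t_g)$, where $t_0:=1\ll t_1\ll\dots\ll t_g$. Since $t^{1/2}ut^{-1/2}$ is bounded, we may replace $y$ by~$t$ in the factors that define~$|F|$. Up to the bounded variables, the invariant measure is $\prod_lt_l^{-l}\,dt_l/t_l$.

Write $F=\sum c(T)e(T\tau)=\sum_{r=0}^gF_r$. Here $F_0=c(0)$, and $F_r$ collects the terms for which $T_{rr}$ is the last non-zero diagonal entry of~$T$. Absolute convergence yields $\|F_r\|\ll e^{-\epsilon t_r}$ for some $\epsilon>0$. This proves the assertions on growth and decay.

We have $c(aTa')=\rho(a)c(T)$ for $a$ in a subgroup of finite index in~$\SL_g(\ZZ)$. The indices in~$F_r$ vanish outside the upper left $r\times r$ block. By Zariski density, the values of~$F_r$ are therefore fixed by all $\begin{psmatrix}1&*\\0&a\end{psmatrix}$ with $a\in\SL_{g-r}(\CC)$. The vectors fixed by all $\begin{psmatrix}1&*\\0&1\end{psmatrix}$ form the representation $U_{(\alpha_1,\dots,\alpha_r)}\otimes U_{(\alpha_{r+1},\dots,\alpha_g)}$ of $\GL_r\times\GL_{g-r}$. Hence $F_r=0$ unless $r\ge p_\alpha$, and in that case $\GL_{g-r}$ acts on the values of~$F_r$ by~$\det^{\alpha_g}$. We obtain
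\begin{gather*}
|F_r|^2\ll e^{-\epsilon t_r}\prod_{l>r}t_l^{k_\alpha}.
\end{gather*}
Use $t_1,\dots,t_r$ and the ratios $t_l/t_{l-1}\gg1$, $l>r$, as coordinates. With respect to the multiplicative Haar measure, the exponent of $t_l/t_{l-1}$ in the integrand is
\begin{gather*}
\sum_{n=l}^g(k_\alpha-n)=(g-l+1)\Bigl(k_\alpha-\frac{g+l}2\Bigr).
\end{gather*}
It is negative, because $l>p_\alpha$. The integral thus converges.
\end{proof}

We recover Weissauer's vanishing theorem in the generality that we need.

\begin{corollary}\label{cor:vanishing}
If\/ $\rmM(U_\alpha)\ne0$, then $p_\alpha+q_\alpha\le2k_\alpha$.
\end{corollary}

\begin{proof}
Otherwise $2k_\alpha<g+p_\alpha$. By Lemma~\ref{la:L2}, applied to all translates, a non-zero form is then square integrable. It generates a unitary lowest weight module for~$\Mp_g(\RR)$ of weight $\alpha-h/2$. By the classification of these modules~\cite{EHW,Jak}, such a module exists only if $p_\alpha+q_\alpha\le2k_\alpha$.
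\end{proof}

The global obstructions arise in the case of equality.

\begin{lemma}\label{la:existence}
If $p_\alpha+q_\alpha=2k_\alpha$, then $\rmM(U_\alpha)\ne0$. If in addition $q_\alpha=g-1\ge1$, then $\rmM(U_\alpha)$ contains a non-zero cusp form.
\end{lemma}

\begin{proof}
Set $n=2k_\alpha$. If $n=0$, take a constant function. Otherwise, the first two columns of the partition $\mu=\alpha-\alpha_g$ have total length~$n$. By Kashiwara--Vergne~\cite{KV}, there is a non-zero pluriharmonic polynomial $H\colon\CC^{g\times n}\to U_\mu$ that is equivariant for~$\GL_g(\CC)$. Given an even lattice $L\subset\RR^n$ and a function $\Phi$ on $(L^\vee/L)^g$, the series
\begin{gather*}
\theta_\Phi(\tau)=\sum_{X\in(L^\vee)^g}\Phi(X)H(X)\,e\bigl(\tfrac12XX'\tau\bigr)
\end{gather*}
is a modular form of weight $\mu+n/2=\alpha-h/2$. More precisely, $\theta_\Phi|\gamma=\theta_{\Phi|\gamma}$ for $\gamma\in\Mp_g(\ZZ)$, where $\Phi\mapsto\Phi|\gamma$ is the Weil representation, which commutes with the isometries of~$L^\vee/L$; see~\cite{Fre}.

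Let $L_0$ have Gram matrix $\diag(2,\dots,2,2\varepsilon)$ with $\varepsilon\in\{1,2\}$. Let $L$ be $L_0$ with its form multiplied by~$3M$, where $3\nmid M$. Identifying $L^\vee$ with~$L_0^\vee$ by scaling, we get an orthogonal decomposition
\begin{gather*}
L^\vee/L=E\oplus L_0^\vee/ML_0,\qquad E=L_0^\vee/3L_0^\vee.
\end{gather*}
Here $E$ is a non-degenerate quadratic space over~$\mathbb F_3$, whose form depends on~$M$ only through a scalar. Let $\Phi_3$ be any non-zero function on~$E^g$. By Zariski density, there is $X_0\in(L_0^\vee)^g$ with $\Phi_3(X_0)H(X_0)\ne0$. Let $\Phi$ be the product of~$\Phi_3$ and the characteristic function of $X_0+ML_0^g$. For large~$M$, no other element of this coset has the same Gram matrix as~$X_0$. Then $\theta_\Phi\ne0$, which proves the first claim.

For the second claim, we use the determinant character of~$\mathrm O(E)$, in the spirit of~\cite{HPS}. We have $n=2g-2$, and we choose $\varepsilon$ such that $E$ has Witt index~$g-2$. Let $I\subset E$ be a maximal totally isotropic subspace, and let $X_1\in E^g$ be a basis of~$I^\perp$. An isometry~$u$ that fixes~$X_1$ satisfies $(u-1)E\subseteq I\subseteq I^\perp$, so it is unipotent. We may therefore define $\Phi_3(uX_1)=\det u\in\{\pm1\}$ for $u\in\mathrm O(E)$, and $\Phi_3=0$ off this orbit.

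Then every $\Phi|\gamma$ transforms under~$\mathrm O(E)$ by the determinant. If $XX'$ is singular, the image of~$X$ spans a subspace of~$E$ of dimension at most~$g-1$. Its orthogonal complement has dimension at least~$g-1$ and hence contains an anisotropic vector. The reflection in that vector fixes the image of~$X$, so $(\Phi|\gamma)(X)=0$. Thus $\theta_\Phi$ is a cusp form.
\end{proof}

\begin{theorem}\label{thm:no_E2}
Assume that $p+q=2k_\alpha$ for $p=p_\alpha$ and $q=q_\alpha$, and set $\beta=\alpha+e_{q+1}+e_{p+1}$. Let $W=U_\alpha\oplus U_\beta$ be a Siegel weight with $Q\ne0$, and let $(f,F)\in\rmM(W)$. If $q<g-1$, or if $f$ is a cusp form, then $f=0$.
\end{theorem}

\begin{proof}
For reasons of degree, $Q(T)$ maps $U_\alpha$ to~$U_\beta$ and annihilates~$U_\beta$. Passing from $\alpha$ to~$\beta$ replaces $x_{q+1}$ by~$-x_{p+1}$ and $x_{p+1}$ by~$-x_{q+1}$. Hence $\chi_\alpha=\chi_\beta$, and Lemma~\ref{la:center} gives
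\begin{gather*}
\bigl(\Omega-\chi_\beta(\Omega)\bigr)(f,F)=(0,u),\qquad u=c_1Q(\partial_\tau)f.
\end{gather*}
By covariance, $u\in\rmM(U_\beta)$ and $u|\gamma=c_1Q(\partial_\tau)(f|\gamma)$. In particular, $u$ is a cusp form if $f$ is.

By~\eqref{eq:completion}, the nearly holomorphic function
\begin{gather*}
F^*=F+Q(iy^{-1}/2)f
\end{gather*}
is invariant of weight $\beta-h/2$ under a subgroup of finite index, and $(\Omega-\chi_\beta(\Omega))F^*=u$. On smooth functions of this weight, $\Omega-\chi_\beta(\Omega)$ is a non-zero multiple of the Laplacian $\bar\partial^*\bar\partial$ for the Siegel metric and the Petersson norm~\cite{OO}. Thus
\begin{gather}\label{eq:laplace}
\bar\partial^*\bar\partial F^*=c_2u\quad\text{with }c_2\ne0,\qquad
\bar\partial F^*=\tfrac14Q(y^{-1}d\bar\tau\,y^{-1})f.
\end{gather}
By~\eqref{eq:Q}, both $|\bar\partial F^*|$ and $|F^*-F|$ are bounded by a constant multiple of~$|f|$. The same holds for every translate of~$(f,F)$.

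We claim that $|f|^2$, $|u|^2$, and $|f||F^*|$ are integrable on the quotient of~$\HH_g$ by a sufficiently small torsion-free subgroup. Lemma~\ref{la:L2} applies to both components of each $(f,F)\|\gamma$, because $\|$ and $|$ agree on elements with $c=0$. If $f$ is a cusp form, the claim follows from the assertions on growth and decay. If $q<g-1$, it suffices to check the inequality in Lemma~\ref{la:L2} for $\alpha$ and~$\beta$. We have $2k_\alpha=p+q\le g+p$. If $p<g-1$, then $k_\beta=k_\alpha$ and $p_\beta=p+1$. If $p=g-1$, then $k_\beta=k_\alpha+1$ and $p_\beta=q+1$, so that $2k_\beta=g+p_\beta$. This proves the claim.

The quotient is complete, so it has exhausting cutoff functions whose gradients tend to zero uniformly. Together with the claim, this justifies two integrations by parts. First,
\begin{gather*}
c_2\langle u,u\rangle=\langle\bar\partial F^*,\bar\partial u\rangle=0,
\end{gather*}
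so $u=0$. Second, $\langle\bar\partial F^*,\bar\partial F^*\rangle=c_2\langle u,F^*\rangle=0$. By~\eqref{eq:laplace}, the values of~$f$ lie in the common kernel of all~$Q(T)$. This is a proper subrepresentation of~$U_\alpha$, and so $f=0$.
\end{proof}

\section{Decomposition of Jacobi forms of affine weight}

We now locate the linked types of~$V_\lambda$ and then prove the results stated in the introduction.

\subsection{Resonances}\label{ssec:resonances}

Write $\beta/\alpha=\{(l,a)\mid\alpha_l<a\le\beta_l\}$. If $\alpha$ and~$\beta$ are types of~$V_\lambda$, this set lies in~$\cD(\lambda)$ by~\eqref{eq:branching}.

\begin{lemma}\label{la:linked}
Let $\alpha,\beta$ be types of~$V_\lambda$ such that $\beta$ is linked to~$\alpha$. Then $\lambda$ has a resonance. If $p_\alpha+q_\alpha\le2k_\alpha$, then $\lambda$ has a critical resonance.
\end{lemma}

\begin{proof}
By Pieri's rule, $\beta_l\ge\alpha_l$ for all~$l$, and $\beta/\alpha$ has an even number of boxes and meets at least two columns. Let $i_0\le j_0$ be its first and last rows. Its columns lie between $\alpha_{j_0}+1$ and~$\beta_{i_0}$, so
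\begin{gather}\label{eq:two_columns}
\beta_{i_0}\ge\alpha_{j_0}+2.
\end{gather}
By Lemma~\ref{la:center}, the numbers $|x_l(\alpha)|$ and $|x_l(\beta)|$ with $i_0\le l\le j_0$ form the same multiset. Its maximum is
\begin{gather*}
\max\bigl(x_{i_0}(\alpha),-x_{j_0}(\alpha)\bigr)=\max\bigl(x_{i_0}(\beta),-x_{j_0}(\beta)\bigr).
\end{gather*}
Since $x_{i_0}(\alpha)<x_{i_0}(\beta)$ and $-x_{j_0}(\beta)<-x_{j_0}(\alpha)$, we conclude that $x_{i_0}(\beta)=-x_{j_0}(\alpha)$. That is,
\begin{gather}\label{eq:corners}
\beta_{i_0}+\alpha_{j_0}=i_0+j_0+h.
\end{gather}
If $i_0<j_0$, the boxes $(i_0,\beta_{i_0})$ and $(j_0,\alpha_{j_0}+1)$ form a resonance. If $i_0=j_0$, the two middle boxes of~$\beta/\alpha$ do.

Now drop the subscript from $k_\alpha,p_\alpha,q_\alpha$ and assume that $p+q\le2k$. Set
\begin{gather*}
b=\alpha_g+1,\qquad i=q+1,\qquad j=2k-q+1.
\end{gather*}
Then $i\le p+1\le j$, $2b+1=i+j+h+1$, and $b\le\lambda_g+1$. It suffices to show that $(j,b)$ and $(i,b+1)$ lie in~$\beta/\alpha$.

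By~\eqref{eq:two_columns}, we have $\alpha_l=\beta_l\ge\alpha_g+2$ for $l<i_0$, so $i_0\le q+1$. Now \eqref{eq:two_columns} and~\eqref{eq:corners} yield $j_0\ge2k+2-i_0\ge j$. Hence $j\le g$ and $\beta_j\ge\beta_{j_0}\ge b$. Also $\alpha_j=b-1$, because $j>p$. Thus $(j,b)\in\beta/\alpha$.

We have $\alpha_i\le b$. Suppose that also $\beta_i\le b$. Then $\beta_l=b$ for $i\le l\le j$, and $x_l(\beta)=k+1-l$ runs through all elements of $k+\ZZ$ of absolute value at most $k-q$. The $x_l(\alpha)$ are distinct elements of $k+\ZZ$, and equally many of them satisfy this bound. So they also include all such elements. One of these is $k-p$, since $q\le p\le2k-q$. However, $x_l(\alpha)\ge k-p+1$ for $l\le p$ and $x_l(\alpha)\le k-p-1$ for $l>p$. This contradiction shows that $(i,b+1)\in\beta/\alpha$.
\end{proof}

\begin{lemma}\label{la:first_order}
Let $m$ be invertible, and let $(i,a),(j,b)$ be a resonance of~$\lambda$. Then $V_\lambda$ has types $\alpha$ and $\beta=\alpha+e_i+e_j$ with
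\begin{gather*}
\chi_\alpha=\chi_\beta\qquad\text{and}\qquad\pr_\beta\,Q(T)\,\pr_\alpha\ne0\quad\text{for some }T.
\end{gather*}
If the resonance is critical, they can be chosen with $q_\alpha=i-1$, $p_\alpha=j-1$, and $p_\alpha+q_\alpha=2k_\alpha$.
\end{lemma}

\begin{proof}
Define
\begin{gather*}
\alpha_l=\begin{cases}
\lambda_l&\text{if }l<i,\\
a-1&\text{if }l=i<j,\\
\max(b,\lambda_{l+h})&\text{if }i<l<j,\\
\min(b-1,\lambda_l)&\text{if }l\ge j.
\end{cases}
\end{gather*}
Then $\alpha_j=b-1$ and $\beta_i=a$. The inequalities $\lambda_{i+h}<a\le\lambda_i$, $\lambda_{j+h}<b\le\lambda_j$, and $a>b$ show that $\alpha$ and~$\beta$ satisfy~\eqref{eq:branching}, and that
\begin{gather}\label{eq:strip}
\beta_l\le\alpha_{l-1}\qquad\text{for }2\le l\le g.
\end{gather}
In particular, both are dominant. The equation $a+b=i+j+h+1$ gives $x_i(\beta)=-x_j(\alpha)$ and $x_j(\beta)=-x_i(\alpha)$, so $\chi_\alpha=\chi_\beta$. In the critical case, $\alpha_l\ge b+1$ for $l<i$, $\alpha_l=b$ for $i\le l<j$, and $\alpha_l=b-1$ for $l\ge j$. This yields the last assertion.

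To prove the non-vanishing, define $Q_M$ for $M\in\Sym_h(\CC)$ by the formula for~$Q$, with $M$ in place of~$m^{-1}$. The group $\GL_h(\CC)$ acts on~$V_\lambda$ and commutes with the isotypic projections. The matrices~$M$ with $\pr_\beta Q_M(T)\pr_\alpha=0$ for all~$T$ therefore form a $\GL_h(\CC)$-stable subspace of the irreducible representation~$\Sym_h(\CC)$. It suffices to show that this subspace does not contain $\diag(1,0,\dots,0)$. The corresponding operators span the products of two of $N_{11},\dots,N_{g1}$, all of which come from~$\mathfrak{gl}_{g+1}$.

Set $\mu_1=\lambda_1$ and $\mu_l=\min(\lambda_l,\alpha_{l-1})$ for $2\le l\le g+1$. Then $\lambda_{l+h-1}\le\mu_l\le\lambda_l$, so $V_\lambda$ contains the representation~$V_\mu$ of~$\GL_{g+1}(\CC)$. By~\eqref{eq:strip}, the weights $\alpha$, $\alpha+e_i$, and~$\beta$ interlace~$\mu$. They are thus types of~$V_\mu$, which is multiplicity free under~$\GL_g(\CC)$. It remains to check that
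\begin{gather}\label{eq:one_step}
U_{\delta+e_l}\subseteq N_{11}U_\delta+\dots+N_{g1}U_\delta
\end{gather}
whenever $\delta$ and $\delta+e_l$ are types of~$V_\mu$, and to apply this twice.

Consider a Gelfand--Tsetlin pattern with top rows $\mu$, $\delta$, and $(\delta_1,\dots,\delta_{g-1})$. Replacing $\delta$ by $\delta+e_l$ gives another pattern. By~\cite[Theorem~2.3]{Mol}, the matrix coefficient of~$N_{g1}$ between the associated basis vectors is
\begin{gather*}
-\frac{\prod_{n=1}^{g+1}(\delta_l-l-\mu_n+n)}{\prod_{n\le g,\,n\ne l}(\delta_l-l-\delta_n+n)}.
\end{gather*}
The factors in the numerator are negative for $n\le l$ and positive for $n>l$. So the right hand side of~\eqref{eq:one_step} has a non-zero projection to~$U_{\delta+e_l}$. Since it is stable under~$\GL_g(\CC)$, it contains~$U_{\delta+e_l}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:genus_one}]
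Applying Lemma~\ref{la:singular} to $V$ and to $\gr(V^m)$, we reduce to invertible~$m$; if $h_0=0$, there is nothing left to prove. The function $G=\frac{\pi i}6E_2$ satisfies $\eta^{-2}G(\gamma\tau)=G(\tau)+S$ for $\gamma\in\SL_2(\ZZ)$. By~\eqref{eq:Q},
\begin{gather*}
\bigl(e^{Q(G)}\psi\bigr)|_{\gr V,m}\gamma=e^{Q(G)}e^{Q(S)}\bigl(\psi|_{\gr V,m}\gamma\bigr).
\end{gather*}
Lemma~\ref{la:untwist} now shows that $e^{Q(G)}e^{-A}\colon\cH_{V,m}\to\cH_{\gr V,m}$ intertwines the actions of~$\Jac_{1,h}(\ZZ)$. This is the operator~\eqref{eq:explicit}. Both it and its inverse have coefficients in~$\CC[E_2]$, so they preserve the condition on Fourier indices.

For symmetric powers and $m=\diag(m_0,0)$, the space $V^m$ consists of the polynomials in $X_1,Y_1,\dots,Y_{h_0}$. Its component of degree $k+\ell$ has dimension $\binom{s-\ell+h_0-1}{s-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
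Assume that $\lambda$ has no resonance, and decompose $\gr V$ into irreducible summands~$U$. By Lemma~\ref{la:linked}, Lemma~\ref{la:lift} applies to each of them. The operators~$D_U$ add up to a covariant differential operator $D\colon\cH_{\gr V,m}\to\cH_{V,m}$. As an endomorphism of the underlying space of functions, $D-1$ raises the degree and is nilpotent. So $D$ has an inverse that is a differential operator, and this inverse is covariant.

Conversely, consider a bijective covariant differential operator in either direction, and let $P$ be as in Lemma~\ref{la:transfer}. Since $P(\LL)$ is injective on constant functions, $P_0$ is invertible. It commutes with the isotypic projections, and one of $Q_1,Q_2$ is zero. Lemma~\ref{la:obstruction} then gives $\pr_\beta Q(T)\pr_\alpha=0$ on~$V$ whenever $\chi_\alpha=\chi_\beta$. By Lemma~\ref{la:first_order}, there is no resonance.
\end{proof}

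\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Assume that $\lambda$ has no critical resonance. Decompose $\gr V$ into irreducible summands $U\cong U_\alpha$. If $\rmM(U_\alpha)\ne0$, then no type of~$V$ is linked to~$\alpha$ by Corollary~\ref{cor:vanishing} and Lemma~\ref{la:linked}, and Lemma~\ref{la:lift} provides~$D_U$. Otherwise $\rmJ_{\alpha,m}(\Gamma)=0$ for all~$\Gamma$ by Lemma~\ref{la:theta}, and we set $D_U=0$. The sum of the~$D_U$ preserves the non-zero component of lowest degree of every element of $\rmJ_{\gr V,m}(\Gamma)$. It thus injects this space into $\rmJ_{V,m}(\Gamma)$, and \eqref{eq:inequality} proves~(i).

Now assume that $\lambda$ has a critical resonance, and take $\alpha,\beta$ as in Lemma~\ref{la:first_order}.

First let $g\ge2$. Choose $\GL_g(\CC)$-equivariant maps $\iota\colon U_\alpha\to V$ and $\varpi\colon V\to U_\beta$ such that $\varpi Q(T)\iota$ is not identically zero. This composition turns $W=U_\alpha\oplus U_\beta$ into a Siegel weight as in Theorem~\ref{thm:no_E2}. By Lemma~\ref{la:existence}, there is a non-zero $f\in\rmM(U_\alpha)$ that is a cusp form if $q_\alpha=g-1$. Fix $0\ne\theta\in\Theta$ and set $n=|\alpha|$. For all sufficiently small~$\Gamma$, we have $(\iota f)\theta\in\rmJ_{V^{(n)},m}(\Gamma)$.

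Suppose that this form has a preimage in~\eqref{eq:leading}. Apply Lemma~\ref{la:theta} to the preimage and extract the coefficient of~$\theta$ in a basis of~$\Theta$ that contains it. We obtain $\mathcal F\in\rmM(V^{\ge n})$ whose component of degree~$n$ is~$\iota f$. Since $U_\beta$ has degree $n+2$,
\begin{gather*}
\varpi(\mathcal F\|\gamma)=(\varpi\mathcal F)|\gamma+\varpi Q(S)\iota\,(f|\gamma)
\end{gather*}
for all~$\gamma$. Hence $(f,\varpi\mathcal F)\in\rmM(W)$, which contradicts Theorem~\ref{thm:no_E2}. So the inequality~\eqref{eq:inequality} is strict.

Finally let $g=1$, so that $\alpha=h/2$ and $\beta=h/2+2$. Choose $\Gamma$ so small that $\rmJ_{\alpha,m}(\Gamma)$ and $\rmJ_{\beta,m}(\Gamma)$ are non-zero. By Lemma~\ref{la:transfer}, a covariant isomorphism would yield a bijection~$P(\LL)$, in one direction or the other, between
\begin{gather*}
\rmJ_{\gr V,m}(\Gamma)\qquad\text{and}\qquad e^{-A}\,\rmJ_{V,m}(\Gamma)=e^{-Q(G)}\,\rmJ_{\gr V,m}(\Gamma),
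\end{gather*}
with $G$ as in the proof of Theorem~\ref{thm:genus_one}. By Lemma~\ref{la:theta}, classical Jacobi forms of weight less than~$\alpha$ vanish, and those of weight~$\alpha$ lie in $\Theta\subset\ker\LL$. In both spaces, the components of degree less than~$\alpha$ therefore vanish, and the component of degree~$\alpha$ runs through $\rmJ_{\alpha,m}(\Gamma)\otimes V^{(\alpha)}$. By Lemma~\ref{la:obstruction}, for $\psi$ in the source, $P(\LL)\psi$ and $P_0\psi$ agree in degrees $\alpha$ and~$\beta$.

If the source is the first space, surjectivity forces $P_0$ to be invertible on~$V^{(\alpha)}$, whereas Lemma~\ref{la:obstruction} gives $\pr_\beta Q(T)P_0\pr_\alpha=0$. If the source is the second space, surjectivity forces $P_0$ to be invertible on~$V^{(\beta)}$, whereas $\pr_\beta P_0Q(T)\pr_\alpha=0$. Both cases contradict Lemma~\ref{la:first_order}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
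The diagram $\cD(\lambda)$ consists of the boxes $(1,a)$ with $k<a\le k+s$. The only possible resonance has $b=h/2+1$ and $a=h/2+2$. It occurs if and only if $h$ is even and $h/2+2-s\le k\le h/2$. It is critical if and only if $\lambda_g\ge h/2$. This is automatic for $g=1$, and it means $k=h/2$ for $g\ge2$. Theorem~\ref{thm:forms} gives all assertions but the last formula.

Let $g\ge2$, $k=h/2$, and $s\ge2$. The types of~$V$ are $(k+\ell,k,\dots,k)$ with $0\le\ell\le s$. For $\ell>0$ they carry no modular forms by Corollary~\ref{cor:vanishing}, and for $\ell=0$ they carry only constants. An element of $\rmM(V)$ is therefore determined by its component of degree~$gk$, which is a polynomial $w(Y_1,\dots,Y_h)$ independent of~$\tau$. We have
\begin{gather*}
Q(T)w=\frac1{8\pi i}\sum_{i,j}T_{ij}X_iX_j\,\Delta w,\qquad\Delta=\sum_{a,b}(m^{-1})_{ab}\frac{\partial^2}{\partial Y_a\partial Y_b}.
\end{gather*}
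If $\Delta w=0$, the constant function~$w$ is invariant under~$\Mp_g(\RR)$. If $\Delta w\ne0$, the argument for $g\ge2$ in the preceding proof, with $f=1$ and $\iota(1)=w$, shows that $w$ does not occur. Hence $\rmM(V)$ is the space of $\Delta$-harmonic polynomials in~$Y$ of degree~$s$, with trivial action. Its dimension is $\binom{s+h-1}{h-1}-\binom{s+h-3}{h-1}$. Taking $\Gamma$-invariants in Lemma~\ref{la:theta} completes the proof.
\end{proof}

\begin{remark}\label{rm:singular}
Let $m$ be positive semi-definite of rank $h_0\ge1$. By Lemma~\ref{la:singular}, Jacobi forms of weight~$V_\lambda$ and index~$m$ are Jacobi forms of cogenus~$h_0$ and weight~$V_\lambda^m$. Theorem~\ref{thm:forms} holds for this weight, with the resonances of $\tilde\lambda=(\lambda_1,\dots,\lambda_{g+h_0})$ in cogenus~$h_0$.

Indeed, the proof uses only the set of types and the non-vanishing in Lemma~\ref{la:first_order}. It thus suffices that $V_\lambda^m$ contains~$V_{\tilde\lambda}$ and has no further types. A highest weight vector generates a copy of $V_{\tilde\lambda}$ in~$V_\lambda^m$ under~$\GL_{g+h_0}(\CC)$. Next, restrict $V_\lambda$ to the general linear group of the first~$g$ and the last $h-h_0$ coordinates. Each constituent~$\mu$ satisfies $\lambda_{l+h_0}\le\mu_l\le\lambda_l$. It contributes to~$V_\lambda^m$ only the type $(\mu_1,\dots,\mu_g)$, which is a type of~$V_{\tilde\lambda}$ by~\eqref{eq:branching}.
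\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} S.~B\"ocherer and S.~Das, \emph{On fundamental Fourier coefficients of Siegel modular forms}, arXiv:1810.00762.

\bibitem{CMZ} P.~B. Cohen, Y.~Manin, and D.~Zagier, \emph{Automorphic pseudodifferential operators}, Algebraic aspects of integrable systems, Birkh\"auser, 1997, 17--47.

\bibitem{CR} C.~H. Conley and M.~Westerholt-Raum, \emph{Harmonic Maa\ss--Jacobi forms of degree~1 with higher rank indices}, Int. J. Number Theory \textbf{12} (2016), 1871--1897.

\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem{EHW} T.~Enright, R.~Howe, and N.~Wallach, \emph{A classification of unitary highest weight modules}, Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983, 97--143.

\bibitem{FR} J.~Feldmann and M.~Raum, \emph{Jacobi forms of affine weight in higher cogenus and nearly holomorphic functions}, arXiv:2512.01926.

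\bibitem{Fre} E.~Freitag, \emph{Singular modular forms and theta relations}, Lecture Notes in Math. 1487, Springer, 1991.

\bibitem{Hor} S.~Horinaga, \emph{On the classification of $(\mathfrak g,K)$-modules generated by nearly holomorphic Hilbert--Siegel modular forms and projection operators}, arXiv:2201.06766.

\bibitem{HPS} R.~Howe and I.~I. Piatetski-Shapiro, \emph{A counterexample to the ``generalized Ramanujan conjecture'' for (quasi-)split groups}, Proc. Sympos. Pure Math. 33, Part~1, Amer. Math. Soc., 1979, 315--322.

\bibitem{IK} T.~Ibukiyama and R.~Kyomura, \emph{A generalization of vector valued Jacobi forms}, Osaka J. Math. \textbf{48} (2011), 783--808.

\bibitem{Jak} H.~P. Jakobsen, \emph{Hermitian symmetric spaces and their unitary highest weight modules}, J. Funct. Anal. \textbf{52} (1983), 385--412.

\bibitem{KZ} M.~Kaneko and D.~Zagier, \emph{A generalized Jacobi theta function and quasimodular forms}, The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 165--172.

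\bibitem{KV} M.~Kashiwara and M.~Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978), 1--47.

\bibitem{Ma} S.~Ma, \emph{Vector-valued orthogonal modular forms}, Mem. Eur. Math. Soc. 21, EMS Press, 2025.

\bibitem{Mol} A.~I. Molev, \emph{Gelfand--Tsetlin bases for classical Lie algebras}, Handbook of algebra, Vol.~4, Elsevier, 2006, 109--170.

\bibitem{OP} G.~Oberdieck and A.~Pixton, \emph{Gromov--Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations}, arXiv:1709.01481.

\bibitem{OO} K.~Okamoto and H.~Ozeki, \emph{On square-integrable $\bar\partial$-cohomology spaces attached to hermitian symmetric spaces}, Osaka J. Math. \textbf{4} (1967), 95--110.

\bibitem{PSS} A.~Pitale, A.~Saha, and R.~Schmidt, \emph{Lowest weight modules of $\Sp_4(\RR)$ and nearly holomorphic Siegel modular forms}, arXiv:1501.00524.

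\bibitem{RS} M.~Raum and A.~V. Shepler, \emph{Pseudodifferential Jacobi forms and geometric Rankin--Cohen brackets}, arXiv:2606.30409.

\bibitem{Wei} R.~Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. \textbf{343} (1983), 184--202.

\bibitem{Zie} C.~Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989), 191--224.

\end{thebibliography}

\end{document}
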